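# Minimax estimation of a state-dependent volatility in stochastic heat equations based on discrete observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficient of the multiplicative space-time white noise in a stochastic reaction-diffusion equation is estimated nonparametrically. The data are $n$ values of one trajectory on a grid in a fixed space-time window. For the parabolic grid and Hölder regularity $\alpha>5/2$, we prove that the minimax rate at a visited level is $n^{-\alpha/(2\alpha+1)}$. The result extends to grids that are finer in space. The rate is attained by a local polynomial regression of extrapolated squared differences, with a delayed observation as instrument. The reaction function may be unknown, and adaptation to $\alpha$ is possible up to a logarithmic factor. The matching lower bound rests on a Hellinger estimate for semigroup-corrected increments.

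## 1 Introduction

In many models based on stochastic partial differential equations (SPDEs), the intensity of the fluctuations depends on the local state. This article determines how accurately that dependence can be learned from one discretely observed trajectory. On the circle $\mathbb T=\mathbb R/\mathbb Z$ we consider

$$
dX_t(x)=\Big(\vartheta\frac{\partial^2}{\partial x^2}X_t(x)+f(X_t(x))\Big)dt+\sigma(X_t(x))\,dW_t(x),\qquad X_0=\xi,\quad t\in[0,1],\tag{1.1}
$$

where $dW$ is space-time white noise. The diffusivity $\vartheta>0$ is known and the reaction function $f$ is a nuisance parameter. The target is the function $a:=\sigma^2$. The field is recorded at $M$ locations and $N$ times, with mesh sizes $\delta=1/M$ and $\Delta=1/N$, and we set $n=MN$.

For scalar diffusions the corresponding problem is classical, see Florens-Zmirou [7], Hoffmann [12] and Jacod [14]. For SPDEs with additive noise, volatility estimation was developed by Bibinger and Trabs [2], Chong [4] and Hildebrandt and Trabs [10]. Work on multiplicative noise mostly concerns integrated functionals and finite-dimensional parameters. Pospíšil and Tribe [20] identified the limits of power variations, Chong [3] proved central limit theorems at fixed locations, and Janák and Reiß [16] estimated $\vartheta$ from local measurements. Recent parametric results include [18, 19]. The closest work is by Andersson et al. [1], who construct a consistent nonparametric predictor of $\sigma$ for general parabolic equations and bound its $L^p$-error. To our knowledge, neither a minimax lower bound nor a rate-optimal estimator has been available for (1.1).

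We obtain both. In the *balanced* design $\Delta\eqsim\delta^2$ and for $a\in C^\alpha$ with $\alpha>5/2$, the minimax rate is

$$
r_n:=n^{-\alpha/(2\alpha+1)}\eqsim\delta^{3\alpha/(2\alpha+1)}.
$$

The usual local linearization of (1.1), as in [8], freezes $\sigma$ and has a relative error of order at least $\delta^{1/2}$, whereas $r_n=o(\delta^{5/4})$. Indeed, a squared increment measures an average of $a(X)$ over a small space-time box whose interior is not observed. The regressor therefore carries an error that is much larger than $r_n$ and is correlated with the data.

Our starting point is an idea of Hildebrandt and Trabs [11], who estimate $f$ when $\sigma$ is constant. They subtract the semigroup forecast from the next observation, which gives a regression model whose noise is independent of the covariate. We apply this correction over a delay $\tau\gg\delta^2$. The forecast is then so smooth that spatial differences of high order remove it, and the delayed value of the field becomes a valid instrument. Applying Itô's formula to the forecast, we show that the regressor error can be extrapolated away, up to a martingale and a remainder of order $\delta^{3/2}\lesssim n^{-1/2}$. The individual devices are known: higher order differences [13], combinations of several scales [24], lagged instruments [21] and local polynomials [22].

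The lower bound cannot use Girsanov's theorem, because different volatilities give singular laws on path space. Moreover, the grid values do not form a Markov chain. We split the noise into two parts and regroup the corrected increments into a sequence that is independent under a Gaussian reference model. The coefficient is then unfrozen along a geometric sequence of times.

We do not determine the rate for $\alpha<5/2$, where our bounds leave a polynomial gap, see Remark 4.3. Grids with $\Delta\ll\delta^2$ are not treated.

Section 2 fixes the model and constructs the local time. Section 3 contains the estimator and its analysis, and Section 4 the lower bound. The proofs are given in Section 5.

We write $\|\cdot\|_q$ for the $L^q(\mathbf P)$-norm, $\gamma_v$ for the centered Gaussian density with variance $v$, and $d_H^2(\mu,\mu')=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$. On $\mathbb T$, $|\cdot|$ is the distance to zero. Constants in $\lesssim$ and $\eqsim$ may depend on fixed model and tuning parameters, but not on $(a,f)$, the grid or the bandwidth. Throughout, $n$ is sufficiently large.

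## 2 Basic assumptions and local time of the solution process

Let $W$ be a space-time white noise with respect to a filtration $(\mathcal F_t)$. The semigroup $S(t)$ generated by $\vartheta\partial_x^2$ has the kernel $G_t(y)=\sum_{l\in\mathbb Z}\gamma_{2\vartheta t}(y+l)$. We fix a deterministic Lipschitz initial value $\xi$, a level $v_0\in\mathbb R$, and constants $\alpha>1$, $\Lambda\ge3$.

**(A)** We have $a\ge1/\Lambda$ and $\|a\|_{C^\alpha}\le\Lambda$. The function $f$ is Lipschitz with $\|f\|_\infty\le\Lambda$.

Here $\|a\|_{C^\alpha}$ is the sum of the supremum norms of $a,\dots,a^{(\lceil\alpha\rceil-1)}$ and the Hölder seminorm of order $\alpha-\lceil\alpha\rceil+1$ of the last derivative. Suprema over $(a,f)$ refer to this class.

Under (A), equation (1.1) with $\sigma=\sqrt a$ has a unique continuous mild solution [23], whose law is denoted by $\mathbf P_{a,f}$. By Girsanov's theorem, $d\mathbf P_{a,f}/d\mathbf P_{a,0}$ has second moment at most $e^{\Lambda^3}$. Hence, for every event $E$,

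$$
\mathbf P_{a,f}(E)\lesssim\mathbf P_{a,0}(E)^{1/2}.\tag{2.1}
$$

All moment bounds below therefore refer to $f=0$. In this case Burkholder's inequality gives the standard estimate

$$
\|X_t(x)-X_s(y)\|_q\lesssim|t-s|^{1/4}+|x-y|^{1/2},\qquad q\ge1.\tag{2.2}
$$

### 2.1 Observation scheme

The data are $X_{t_i}(y_k)$ with $t_i=i\Delta$, $y_k=k\delta$, $0\le i\le N$ and $0\le k<M$. We use two conditions on the grid.

**(D)** $N\to\infty$ and $N\lesssim M^2$.

**(R)** $N\ge n^{4/(2\alpha+1)+\epsilon}$ for some $\epsilon>0$.

Condition (R) says that the bandwidth $n^{-1/(2\alpha+1)}$ exceeds the oscillation $\Delta^{1/4}$ of the field during one time step. For $N\eqsim M^b$ with $0<b\le2$, it is equivalent to $\alpha>3/2+2/b$. In the balanced design it thus reads $\alpha>5/2$.

### 2.2 Forecasts and local time

For $z=(t,x)$ write $X(z)=X_t(x)$. If $f=0$, the forecast of $X(z)$ made at time $s\le t$ satisfies

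$$
F_s(z):=S(t-s)X_s(x)=X(z)-\int_s^t\!\!\int_{\mathbb T}G_{t-r}(x-y)\,\sigma(X_r(y))\,W(dr,dy).\tag{2.3}
$$

It is a martingale in $s$, and $\|X(z)-F_s(z)\|_q\lesssim(t-s)^{1/4}$.

**Lemma 2.1.** *Grant (A) with $f=0$. For $0\le s\le t\le1$, $t>0$, $c\in\mathbb R$ and every positive $\epsilon\ge(t-s)^{1/4}$,*

$$
\mathbf P(|F_s(z)-c|\le\epsilon)\lesssim\epsilon\,t^{-1/4}.
$$

On a fixed time horizon, $a(v_0)$ can only be learned if the field spends time near $v_0$. Put

$$
L_h(\psi):=\int_0^1\!\!\int_{\mathbb T}\frac1h\psi\Big(\frac{X_t(x)-v_0}h\Big)dx\,dt .
$$

**Proposition 2.2.** *Grant (A) with $f=0$. There is a path functional $L\ge0$ such that, for $h\le1$ and every Lipschitz function $\psi$ supported in $[-2,2]$,*

$$
\mathbf E\Big|L_h(\psi)-L\int\psi\Big|\lesssim\operatorname{Lip}(\psi)\,h^{1/8}.
$$

Thus $L$ is the local time of the field at $v_0$. As for diffusions [12], we measure the risk on the event $\{L\ge\nu\}$.

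## 3 Nonparametric estimation of the volatility function

### 3.1 Construction and analysis of the estimator

Fix $\kappa\in(0,1)$, an integer $m\ge\alpha-1$ and an integer $p\ge1+(2m+3)/\kappa$. A bandwidth $h$ is called *admissible* if

$$
\Delta^{1/(4+2\kappa)}\le h\le n^{-\kappa}.
$$

The associated delay is $\tau:=\Delta\lfloor h^{4+\kappa}/\Delta\rfloor$. Under (D),

$$
\tau^{1/4}\le h^{1+\kappa/4},\qquad(\delta/\sqrt\tau)^{p-1}\lesssim h^{\kappa(p-1)/2}\le h^{\alpha+1/2}.\tag{3.1}
$$

Let $\mathcal I$ be the set of grid points $z=(t,x)$ with $t\ge2\tau$. With $c_p:=\binom{2p-2}{p-1}/(2\vartheta)$, we define normalized differences and the response variable by

$$
D_j(z):=\frac1{\sqrt{c_pj\delta}}\sum_{l=0}^p(-1)^l\binom pl X_t(x+lj\delta),\qquad Y(z):=\sum_{j=1}^p(-1)^{j+1}\binom pjD_j(z)^2 .
$$

Since $S(\tau)X_{t-\tau}$ is smooth on the scale $\sqrt\tau\gg\delta$, the difference $D_j$ essentially acts on the corrected increment $X_t-S(\tau)X_{t-\tau}$ only. The weights in $Y$ extrapolate the step size $j\delta$ to zero.

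Let $K(u)=(1-|u|)_+$ and $\mathsf P(u)=(1,u,\dots,u^m)^\top$. The rescaled regressor, its delayed version and the instrument are

$$
\tilde X(z):=\frac{X_t(x)-v_0}h,\qquad U(z):=\frac{X_{t-\tau}(x)-v_0}h,\qquad\Psi(z):=K(U(z))\,\mathsf P(U(z)).
$$

The estimator $\hat a_h$ of $a(v_0)$ is the first coordinate of

$$
\hat\Gamma^{-1}\frac1{nh}\sum_{z\in\mathcal I}\Psi(z)Y(z),\qquad\text{where}\quad\hat\Gamma:=\frac1{nh}\sum_{z\in\mathcal I}\Psi(z)\,\mathsf P(\tilde X(z))^\top .
$$

We set $\hat a_h=0$ if $\hat\Gamma$ is singular. The analysis has two parts, and the first is the regression model. Let $T$ be the Taylor polynomial of $a$ at $v_0$ of order $\lceil\alpha\rceil-1$.

**Proposition 3.1.** *Grant (A) with $f=0$ and (D), and let $h$ be admissible. Then $Y(z)=T(X(z))+\varepsilon(z)+R(z)$, where $\varepsilon(z)$ is a stochastic integral over $[t-\tau,t]$ and*

$$
\mathbf E\Big|\frac1{nh}\sum_{z\in\mathcal I}\Psi(z)\varepsilon(z)\Big|^2\lesssim\frac1{nh},\qquad\frac1{nh}\sum_{z\in\mathcal I}\mathbf E|\Psi(z)R(z)|\lesssim h^\alpha+\frac1{\sqrt{nh}} .
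$$

The second part shows that the instrument is informative. The matrix $\Gamma:=\int K\,\mathsf P\mathsf P^\top$ is positive definite.

**Lemma 3.2.** *Under the same assumptions, $\mathbf E|\hat\Gamma-L\Gamma|\lesssim h^{\kappa/8}$.*

**Theorem 3.3.** *Grant (A) and (D), and let $h$ be admissible. For every $\nu>0$ there is a constant $C_\nu$ such that, for all $\lambda\ge1$,*

$$
\sup_{(a,f)}\mathbf P_{a,f}\Big(|\hat a_h-a(v_0)|>\lambda\Big(h^\alpha+\frac1{\sqrt{nh}}\Big),\ L\ge\nu\Big)\le C_\nu\big(\lambda^{-1}+h^{\kappa/8}\big)^{1/2}.
$$

Under (R), the bandwidth that balances the two error terms is admissible for small $\kappa$. This gives the upper bound.

**Corollary 3.4.** *Grant (A), (D) and (R). For sufficiently small $\kappa$, $h=n^{-1/(2\alpha+1)}$ and every $\nu>0$,*

$$
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\sup_{(a,f)}\mathbf P_{a,f}\big(|\hat a_h-a(v_0)|>\lambda r_n,\ L\ge\nu\big)=0 .
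$$

The diffusivity enters $\hat a_h$ only as a factor. If it is unknown, the same procedure estimates $a(v_0)/\vartheta$ at the rate $r_n$.

### 3.2 Estimation with unknown regularity

We use Lepski's method [17]. Let $\mathcal B$ be the set of admissible bandwidths of the form $2^{-j}$. Let $\hat h$ be the largest $h\in\mathcal B$ such that

$$
|\hat a_h-\hat a_{h'}|\le\frac{2\log^2n}{\sqrt{nh'}}\quad\text{for all }h'\in\mathcal B\text{ with }h'\le h .
$$

**Theorem 3.5.** *Grant (A) and (D). If $n^{-1/(2\alpha+1)}$ and half of this value are admissible, then for every $\nu>0$,*

$$
\sup_{(a,f)}\mathbf P_{a,f}\big(|\hat a_{\hat h}-a(v_0)|>5r_n\log^2n,\ L\ge\nu\big)\to0 .
$$

In the balanced design, one choice of $(\kappa,m,p)$ serves all $\alpha$ in a given compact subset of $(5/2,\infty)$. We have not optimized the power of the logarithm.

## 4 Minimax lower bound

**Theorem 4.1.** *Grant (D) and consider either of the following cases:*

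1. *(R) holds and $\bar r_n=r_n$;*
2. *the design is balanced and $\bar r_n=(n\log^2n)^{-\alpha/(2\alpha+1)}$.*

*Then there are $c,\nu>0$ such that*

$$
\liminf_{n\to\infty}\ \inf_{\hat a}\ \sup_a\ \mathbf P_{a,0}\big(|\hat a-a(v_0)|\ge c\,\bar r_n,\ L\ge\nu\big)>0,
$$

*where the infimum runs over all estimators based on the grid data.*

Together with Corollary 3.4, this shows that $r_n$ is the minimax rate under (D) and (R), with no logarithmic loss.

For the proof, fix a smooth function $\varphi:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $\varphi(0)=1$. For $h,\eta\in(0,1)$ consider

$$
a_0\equiv2,\qquad a_1:=1+\beta^2,\qquad\beta(v):=1+\eta\,\varphi\big((v-v_0)/h\big).
$$

Let $P_j^n$ be the law of the grid data under $\mathbf P_{a_j,0}$.

**Proposition 4.2.** *Grant (D) and suppose that $a_1$ satisfies (A). For every $\kappa\in(0,1)$,*

$$
\|P_1^n-P_0^n\|_{\mathrm{TV}}\lesssim\eta\sqrt{M+nh}\,\Big(1+\log_+\frac\Delta{h^{4+2\kappa}}\Big).
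$$

**Remark 4.3.** Let the design be balanced and $1<\alpha\le5/2$. Theorem 3.3 with the smallest admissible bandwidth gives the rate $n^{-\alpha/6+\epsilon}$ for every $\epsilon>0$. The exponent matches Theorem 4.1 at $\alpha=5/2$. For smaller $\alpha$ the minimax rate remains open.

## 5 Proofs

Unless stated otherwise, $f=0$. We repeatedly use that, for $0<r\le2$ and $b\ge0$,

$$
Q(r):=\int_{\mathbb T}G_r(y)^2dy\eqsim r^{-1/2},\qquad\int_{\mathbb T}G_r(y)^2|y|^b\,dy\lesssim r^{(b-1)/2}.\tag{5.1}
$$

### 5.1 Proofs for the local time

The first proof is a parametrix argument. The second uses a one-step Gaussian approximation in the spirit of Fournier and Printems [9], see also [5, 6].

**Proof of Lemma 2.1.** We may assume $\epsilon\le1$. For $r\le s$ abbreviate $F_r=F_r(z)$ and put

$$
V_r:=\epsilon^2+\int_r^sQ(t-u)\,du,\qquad\Theta(r):=\sup_cV_r^{-1/2}\,\mathbf P\big(|F_r-c|\le V_r^{1/2}\big).
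$$

Then $\sqrt{t-r}\lesssim V_r\lesssim1$ and $\Theta\le1/\epsilon$. Covering $\mathbb R$ by intervals of length $V_r^{1/2}$ shows that $\mathbf E\gamma_{CV_r}(F_r-c)\lesssim\Theta(r)$ for each fixed $C$.

We have $d\langle F\rangle_r=Q(t-r)A_r\,dr$, where $A_r$ is the average of $a(X_r(y))$ with weight $G_{t-r}(x-y)^2$. By (2.2), (2.3) and (5.1), the variables $\chi_r:=V_r^{-1/2}|A_r-a(F_r)|$ are bounded in $L^3$. Itô's formula yields

$$
\mathbf E\gamma_{a(c)V_r}(F_r-c)=\gamma_{a(c)V_0}(F_0-c)+\frac12\int_0^rQ(t-u)\,\mathbf E\big[(A_u-a(c))\,\gamma''_{a(c)V_u}(F_u-c)\big]du .
$$

As $a$ is Lipschitz, the variable in brackets is bounded in modulus by a multiple of $V_u^{-1/2}(1+\chi_u)\gamma_{2\Lambda V_u}(F_u-c)$. We insert $\chi_u\le V_u^{-1/4}+V_u^{1/2}\chi_u^3$ and use $\gamma_{2\Lambda V_u}\lesssim V_u^{-1/2}$ for the cubic term. Taking the supremum over $c$ gives

$$
\Theta(r)\lesssim t^{-1/4}+\int_0^rQ(t-u)V_u^{-3/4}\big(1+\Theta(u)\big)du .
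$$

Since $\int_0^sQ(t-u)V_u^{-3/4}du\le4V_0^{1/4}\lesssim1$, Gronwall's inequality gives $\Theta(s)\lesssim t^{-1/4}$. This is the claim, because $V_s=\epsilon^2$. ∎

**Proof of Proposition 2.2.** Let $\operatorname{Lip}(\psi)\le1$ and $\psi_h:=h^{-1}\psi((\cdot-v_0)/h)$. Suppose first that $\int\psi=0$, and put $r=h^{7/2}$. The times $t<r$ contribute $O(r/h)$ to $L_h(\psi)$. For $t\ge r$ set $F=F_{t-r}(z)$ and

$$
X^*(z):=F+\sigma(F)\int_{t-r}^t\!\int_{\mathbb T}G_{t-s}(x-y)\,W(ds,dy).
$$

By (2.2), (2.3) and (5.1), $\|X(z)-X^*(z)\|_2\lesssim r^{1/2}=h^{7/4}$.

The difference $\psi_h(X(z))-\psi_h(X^*(z))$ vanishes unless $|X(z)-v_0|\le3h$ or $|X(z)-X^*(z)|>h$. This event has probability $\lesssim ht^{-1/4}$ by Lemma 2.1 and Chebyshev's inequality. By the Cauchy-Schwarz inequality, the difference has $L^1$-norm $\lesssim h^{-2}h^{7/4}h^{1/2}t^{-1/8}=h^{1/4}t^{-1/8}$.

Given $\mathcal F_{t-r}$, the variable $X^*(z)$ is Gaussian with mean $F$ and variance of order $h^{7/4}$. Since $\int\psi=0$,

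$$
\big|\mathbf E[\psi_h(X^*(z))\mid\mathcal F_{t-r}]\big|\lesssim h^{1/8}\,\gamma_{Ch^{7/4}}(F-v_0).
$$

By Lemma 2.1 the right-hand side has mean $\lesssim h^{1/8}t^{-1/4}$. The conditionally centered versions of $\psi_h(X^*(z))$ are $O(1/h)$ and are uncorrelated at time distances larger than $r$. Their integral thus has variance $O(r/h^2)$. Altogether $\mathbf E|L_h(\psi)|\lesssim h^{1/8}$.

Apply this bound to $K-\lambda K(\lambda\,\cdot)$ with $\lambda\in[1,2]$. It shows that $L_h(K)$ converges in $L^1$ at the rate $h^{1/8}$, and almost surely along $h=2^{-j}$. Let $L$ be the limit. A general $\psi$ is reduced to the first case by subtracting $K\int\psi$. ∎

### 5.2 Proofs for the estimator

For a function $u$ on $\{0,\dots,p\}$ write

$$
\nabla u:=\sum_{j=0}^p(-1)^j\binom pju(j).
$$

If $u$ is smooth on $[0,p]$, then $(-1)^p\nabla u$ is an average of $u^{(p)}$. For $z=(t,x)\in\mathcal I$, $r>0$ and $y\in\mathbb R$ we introduce a parabolic ray and its scale,

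$$
z(\lambda)=(t(\lambda),x(\lambda)):=(t-\lambda^2\delta^2r,\ x+\lambda\delta y),\qquad\rho:=\delta(\sqrt r+|y|).
$$

We also need the weight $\omega_z(s,u):=\big(1+(\sqrt{t-s}+|u-x|)/\delta\big)^4$ for $s\le t$. The next lemma is the core of the upper bound.

**Lemma 5.1.** *Let $g$ and its derivatives up to order $p+2$ be bounded, and let $2p\rho\le\sqrt\tau$. Then*

$$
\nabla g(X(z(\cdot)))=\int_{t-\tau}^t\!\int_{\mathbb T}H(s,u)\,W(ds,du)+\bar R
$$

*for a predictable integrand $H$, and*

$$
\|\bar R\|_2\lesssim\rho^{3/2}+(\rho/\sqrt\tau)^p,\qquad\int_{t-\tau}^t\!\int_{\mathbb T}\|H(s,u)\|_4^2\,\omega_z(s,u)\,du\,ds\lesssim\rho\,(1+\rho/\delta)^4 .
$$

**Proof.** Write $G^\lambda(s,u):=\mathbf 1_{s<t(\lambda)}G_{t(\lambda)-s}(x(\lambda)-u)$, $A:=(ag'')(X(z))$ and $V(u):=\int_0^uQ$. We apply Itô's formula to $s\mapsto g(F_s(z(j)))$ on $[t-\tau,t(j)]$ for each $j$. With $\nabla$ acting on $\lambda$, this gives the decomposition with

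$$
\begin{aligned}
H(s,u)&=\sigma(X_s(u))\,\nabla\big[g'(F_s(z(\lambda)))\,G^\lambda(s,u)\big],\\
\bar R&=\nabla g(F_{t-\tau}(z(\lambda)))+\frac A2\,\nabla V(\tau-\lambda^2\delta^2r)+\frac12\int_{t-\tau}^t\nabla J_s(\lambda)\,ds,\\
J_s(\lambda)&=\int_{\mathbb T}G^\lambda(s,u)^2\big[g''(F_s(z(\lambda)))\,a(X_s(u))-A\big]du .
\end{aligned}
$$

The variable $A$ has been added and subtracted in a Lebesgue integral, so it need not be adapted. Put $\varsigma:=t-s$. By (2.2) and (2.3), the bracket in $J_s$ has $L^2$-norm

$$
\lesssim\varsigma^{1/4}+\rho^{1/2}+|u-x|^{1/2}.\tag{5.2}
$$

*Step 1: the times with $\varsigma<(2p\rho)^2$.* We bound the summands of $\nabla$ separately. By (5.1) and (5.2), $\|J_s(j)\|_2\lesssim\rho^{1/2}(t(j)-s)^{-1/2}\mathbf 1_{s<t(j)}$. The integral over these times is $O(\rho^{3/2})$. Similarly, $|H|\lesssim\sum_jG^j$ contributes $O(\rho(1+\rho/\delta)^4)$ to the weighted integral.

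*Step 2: the times with $\varsigma\ge(2p\rho)^2$.* For $\lambda\in[0,p]$ we have $t(\lambda)-s\in[3\varsigma/4,\varsigma]$ and $|x(\lambda)-x|\le\sqrt\varsigma/2$. Differentiating the Gaussian kernel gives

$$
|\partial_\lambda^lG^\lambda(s,u)|\lesssim(\rho/\sqrt\varsigma)^l\,G_{2\varsigma}(x-u),\qquad0\le l\le p .
$$

For $l\ge1$ these derivatives integrate to zero in $u$. Therefore

$$
\partial_\lambda^lF_s(z(\lambda))=\int_{\mathbb T}\partial_\lambda^lG^\lambda(s,u)\,(X_s(u)-X_s(x))\,du
$$

has $L^q$-norm $\lesssim\varsigma^{1/4}(\rho/\sqrt\varsigma)^l$ for every $q$. By the chain rule and Hölder's inequality, the same bound holds for $\partial_\lambda^l[g^{(i)}(F_s(z(\lambda)))]$ with $i\le2$ and $1\le l\le p$. Leibniz' rule, (5.1) and (5.2) now yield

$$
\|\nabla J_s\|_2\lesssim\varsigma^{-1/4}(\rho/\sqrt\varsigma)^p,\qquad\|H(s,u)\|_4\lesssim(\rho/\sqrt\varsigma)^p\,G_{2\varsigma}(x-u).
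$$

The first bound integrates to $O(\rho^{3/2})$. Since $p\ge3$, the second contributes

$$
\lesssim\int_{4p^2\rho^2}^\infty(\rho^2/\varsigma)^p\,\varsigma^{-1/2}(1+\sqrt\varsigma/\delta)^4\,d\varsigma\lesssim\rho(1+\rho/\delta)^4 .
$$

Finally, the derivative bounds at $\varsigma=\tau$ and $|V^{(l)}(u)|\lesssim u^{1/2-l}$ show that the first two terms of $\bar R$ are $O((\rho/\sqrt\tau)^p)$ in $L^2$. ∎

As $t\ge2\tau$ on $\mathcal I$, Lemma 2.1 and Hölder's inequality give, for any random variable $Z$ and $q>1$,

$$
\mathbf P(\Psi(z)\ne0)\lesssim ht^{-1/4},\qquad\mathbf E\big[\mathbf 1_{\Psi(z)\ne0}|Z|\big]\lesssim h^{1-1/q}\,t^{-1/4}\|Z\|_q .\tag{5.3}
$$

Note that $\Psi$ is bounded and that $n^{-1}\sum_{z\in\mathcal I}t^{-1/4}\lesssim1$.

**Proof of Proposition 3.1.** *Step 1: the kernel of the differences.* For $r>0$ and $y\in\mathbb R$ let

$$
\phi(r,y):=\sum_{l=0}^p(-1)^l\binom pl\gamma_{2\vartheta r}(l-y),\qquad w:=\phi^2/c_p .
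$$

By Plancherel's identity,

$$
\iint\phi^2=\frac1{2\pi}\int_{\mathbb R}\frac{|1-e^{i\zeta}|^{2p}}{2\vartheta\zeta^2}\,d\zeta=\frac1{2\vartheta}\sum_{l=0}^{p-1}\binom{p-1}l^2=c_p .
$$

So $w$ is a probability density. For $r\ge1$ we have $|\phi(r,y)|\lesssim r^{-p/2}\gamma_{Cr}(y)$. Hence $\sqrt r+|y|$ has finite moments under $w$ up to order $2p-2$, and this order is at least $\max(p,5)$. In particular, the set $B:=\{(r,y):2p\rho\le\sqrt\tau\}$ satisfies $\int_{B^c}w\lesssim(\delta/\sqrt\tau)^p$.

By (2.3), $D_j(z)=m_j+I_j(t)$. Here $m_j$ is the same normalized difference applied to $S(\tau)X_{t-\tau}$, and

$$
I_j(s):=\int_{t-\tau}^s\!\int_{\mathbb T}k_j(t-s',u-x)\,\sigma(X_{s'}(u))\,W(ds',du),
$$

where $k_j(r,\cdot)$ is the periodization of $c_p^{-1/2}(j\delta)^{-3/2}\phi\big(r/(j\delta)^2,\cdot/(j\delta)\big)$.

On $(0,\tau]\times[-\frac12,\frac12]$, periodization changes this function by $O(\delta^{-1/2}e^{-c/\tau})$. This is smaller than any power of $1/n$, because $h\le n^{-\kappa}$. Consequently

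$$
\int_{t-\tau}^t\!\int_{\mathbb T}k_j(t-s,u-x)^2\,\omega_z(s,u)\,du\,ds\lesssim1,\tag{5.4}
$$

and a change of variables gives

$$
\langle I_j\rangle_t=\int_Bw(r,y)\,a(X(z(j)))\,dr\,dy+O\big((\delta/\sqrt\tau)^p\big).
$$

By (2.2), $\|\partial_x^pS(\tau)X_{t-\tau}(x)\|_4\lesssim\tau^{1/4-p/2}$. Thus $\|m_j\|_4\lesssim(\delta/\sqrt\tau)^{p-1/2}$, while $\|I_j(t)\|_4\lesssim1$. Itô's formula therefore yields

$$
D_j(z)^2=\int_Bw\,a(X(z(j)))+2\int_{t-\tau}^tI_j\,dI_j+O_{L^2}\big((\delta/\sqrt\tau)^{p-1}\big).\tag{5.5}
$$

*Step 2: the decomposition.* Let $g$ be the product of $T$ and a fixed smooth cut-off that equals one on $[v_0-1,v_0+1]$. Its derivatives of each order are bounded uniformly under (A), and

$$
|a-g|(v)+|g-T|(v)\lesssim|v-v_0|^\alpha,\qquad v\in\mathbb R .
$$

With $b_j:=(-1)^{j+1}\binom pj$ we have

$$
\sum_{j=1}^pb_j\,g(X(z(j)))=g(X(z))-\nabla g(X(z(\cdot))).
$$

Insert this into (5.5), apply Lemma 5.1, and integrate over $B$ by the stochastic Fubini theorem. We obtain $Y(z)=T(X(z))+\varepsilon(z)+R_1+R_2$, where

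$$
\begin{aligned}
\varepsilon(z)&=2\sum_jb_j\int_{t-\tau}^tI_j\,dI_j-\int_{t-\tau}^t\!\int_{\mathbb T}\bar H\,dW,\qquad\bar H:=\int_Bw\,H,\\
R_1&=\sum_jb_j\int_Bw\,(a-g)(X(z(j)))+(g-T)(X(z)).
\end{aligned}
$$

By Jensen's inequality, the moments of $w$ and (3.1),

$$
\|R_2\|_2\lesssim\delta^{3/2}+h^{\alpha+1/2},\qquad\iint\|\bar H\|_4^2\,\omega_z\lesssim\delta .\tag{5.6}
$$

*Step 3: the remainders.* Under (D), $\delta^{3/2}\lesssim n^{-1/2}$. So (5.3) with $q=2$ gives

$$
\mathbf E|\Psi(z)R_2|\lesssim h\,t^{-1/4}\big((nh)^{-1/2}+h^\alpha\big).
$$

On $\{\Psi(z)\ne0\}$ we have $|X_{t-\tau}(x)-v_0|\le h$. Moreover, $\|X(z(j))-X_{t-\tau}(x)\|_q\lesssim h^{1+\kappa/4}$ on $B$ for all $q$ and $0\le j\le p$. Hence (5.3) with $q=8/\kappa$ gives $\mathbf E|\Psi(z)R_1|\lesssim h^{1+\alpha}t^{-1/4}$. Summation over $z$ proves the second claim.

*Step 4: the noise.* The instrument is $\mathcal F_{t-\tau}$-measurable. Hence $\Psi(z)\varepsilon(z)=\iint H_z\,dW$ for a predictable $H_z$ supported in $[t-\tau,t]\times\mathbb T$. Since $\Delta\gtrsim\delta^2$, uniformly in $(s,u)$,

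$$
\sum_{z\in\mathcal I,\ t\ge s}\omega_z(s,u)^{-1}\lesssim\sum_{i,k\ge0}(1+\sqrt i+k)^{-4}<\infty .
$$

Itô's isometry and the Cauchy-Schwarz inequality give

$$
\mathbf E\Big|\sum_z\Psi(z)\varepsilon(z)\Big|^2\lesssim\sum_z\iint\mathbf E|H_z|^2\,\omega_z .
$$

By (5.4), $\mathbf E[I_j(s)^2\mid\mathcal F_{t-\tau}]\lesssim1$. So the first part of $\varepsilon(z)$ contributes $\lesssim\mathbf P(\Psi(z)\ne0)\lesssim ht^{-1/4}$ to the summand. By (5.3) and (5.6), the second part contributes $\lesssim h^{1/2}t^{-1/4}\delta\lesssim ht^{-1/4}$. The sum is therefore $O(nh)$. ∎

**Proof of Lemma 3.2.** We have $\|\tilde X(z)-U(z)\|_q\lesssim h^{\kappa/4}$ for all $q$. By (5.3) with $q=8/\kappa$, replacing $\mathsf P(\tilde X(z))$ by $\mathsf P(U(z))$ changes $\hat\Gamma$ by $O(h^{\kappa/8})$ in $L^1$. The entries then have the form $(nh)^{-1}\sum_z\psi(U(z))$ with $\psi(u)=K(u)u^l$.

Let $z'$ lie in the cell $[t-\Delta,t]\times[x,x+\delta]$, which has volume $1/n$. The difference $\psi(U(z))-\psi(\tilde X(z'))$ has $L^q$-norm $\lesssim h^{\kappa/4}$. By Lemma 2.1 it vanishes outside an event of probability $\lesssim ht^{-1/4}$. Its $L^1$-norm is thus $\lesssim h^{1+\kappa/8}t^{-1/4}$.

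The times not covered by the cells contribute $O(\tau/h)$. Hence each entry equals $L_h(\psi)$ up to $O(h^{\kappa/8})$ in $L^1$, and Proposition 2.2 concludes the proof. ∎

**Proof of Theorem 3.3.** We can write $T(X(z))=\mathsf P(\tilde X(z))^\top\mathbf a$ for a deterministic vector $\mathbf a$ with first coordinate $a(v_0)$. If $\hat\Gamma$ is invertible, $\hat a_h-a(v_0)$ is therefore the first coordinate of

$$
\hat\Gamma^{-1}\frac1{nh}\sum_{z\in\mathcal I}\Psi(z)\big(\varepsilon(z)+R(z)\big).
$$

Let $\lambda_0$ be the smallest eigenvalue of $\Gamma$. On the event $\{L\ge\nu,\ |\hat\Gamma-L\Gamma|\le\nu\lambda_0/2\}$ we have $|\hat\Gamma^{-1}|\le2/(\nu\lambda_0)$. Markov's inequality, Proposition 3.1 and Lemma 3.2 give

$$
\mathbf P_{a,0}\Big(|\hat a_h-a(v_0)|>\lambda\big(h^\alpha+(nh)^{-1/2}\big),\ L\ge\nu\Big)\le C_\nu'\,(\lambda^{-1}+h^{\kappa/8}).\tag{5.7}
$$

The general case follows from (2.1). ∎

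**Proof of Theorem 3.5.** Let $h_*$ be the largest element of $\mathcal B$ not exceeding $n^{-1/(2\alpha+1)}$. For $h\le h_*$ we have $h^\alpha\le(nh)^{-1/2}$. Apply (5.7) with $\lambda=\frac12\log^2n$ to these $O(\log n)$ bandwidths. On $\{L\ge\nu\}$, outside an event of probability $O(1/\log n)$,

$$
|\hat a_h-a(v_0)|\le(nh)^{-1/2}\log^2n\quad\text{for all }h\in\mathcal B\text{ with }h\le h_* .
$$

Then $\hat h\ge h_*$, and so $|\hat a_{\hat h}-a(v_0)|\le3(nh_*)^{-1/2}\log^2n\le5r_n\log^2n$. Now use (2.1). ∎

### 5.3 Proofs for the lower bound

**Proof of Proposition 4.2.** *Step 1: innovations.* Let $W'$ and $W''$ be independent white noises, and let $X$ solve

$$
dX_t=\vartheta\partial_x^2X_t\,dt+dW'_t+\beta(X_t)\,dW''_t,\qquad X_0=\xi .
$$

By Lévy's characterization, $a_1(X)^{-1/2}(dW'+\beta(X)dW'')$ is a white noise. Hence $X$ has the law $\mathbf P_{a_1,0}$. The choice $\beta\equiv1$ gives $\mathbf P_{a_0,0}$.

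The corrected increments split as $X_{t_i}-S(\Delta)X_{t_{i-1}}=\zeta_i'+\zeta_i''$, where

$$
\zeta_i':=\int_{t_{i-1}}^{t_i}S(t_i-s)\,dW'_s,\qquad\zeta_i'':=\int_{t_{i-1}}^{t_i}S(t_i-s)\beta(X_s)\,dW''_s .
$$

Regrouping the terms gives

$$
X_{t_j}=S(t_j)\xi+S(t_{j-1})\zeta_1'+\zeta_j''+\sum_{i=1}^{j-1}S(t_{j-1-i})\big(S(\Delta)\zeta_i''+\zeta_{i+1}'\big).
$$

So the grid data are a fixed function of $Z_0:=\zeta_1'$ and

$$
Z_i:=\Big((\zeta_i''(y_k))_{k<M},\ S(\Delta)\zeta_i''+\zeta_{i+1}'\Big)\in\mathbb R^M\times C(\mathbb T),\qquad1\le i\le N .
$$

The law of $Z_0$ is the same in both models. For $\beta\equiv1$, the $Z_i$ are independent, and $Z_1,\dots,Z_N$ have a common law $\mathbb Q$.

Fix $i\ge1$. For $s\in[t_{i-1},t_i]$ let $\mathcal G_s$ be generated by $W'$ up to time $t_i$ and $W''$ up to time $s$. Then $X$ is adapted, $W''$ is a white noise in this filtration, and $\zeta'_{i+1}$ is independent of $\mathcal G_{t_i}$. Moreover, $Z_0,\dots,Z_{i-1}$ are $\mathcal G_{t_{i-1}}$-measurable.

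Let $\mu$ be the conditional law of $Z_i$ given $\mathcal G_{t_{i-1}}$. Put $\pi_1:=1$ and $\pi_i:=ht_{i-1}^{-1/4}$ for $i\ge2$. We claim that

$$
\mathbf E\,d_H^2(\mu,\mathbb Q)\lesssim M\eta^2\pi_i\Big(1+\log_+\frac\Delta{h^{4+2\kappa}}\Big)^2 .\tag{5.8}
$$

By convexity of $d_H^2$, the bound then also holds for the conditional law given $Z_0,\dots,Z_{i-1}$. Since $M\sum_i\pi_i\lesssim M+nh$, Lemma 5.3 below gives the proposition.

*Step 2: unfreezing the coefficient.* Let $(e_l)_{l\in\mathbb Z}$ be the real Fourier basis, with $S(t)e_l=e^{-\lambda_lt}e_l$ and $\lambda_l=4\pi^2\vartheta l^2$. The distance $d_H$ is the increasing limit of the distances between finite-dimensional marginals. We may thus keep only finitely many Fourier coefficients of the second component of $Z_i$, provided that our bounds do not depend on their number. Then

$$
Z_i=\int_{t_{i-1}}^{t_i}\!\int_{\mathbb T}\mathbf k(s,y)\,\beta(X_s(y))\,W''(ds,dy)+(0,\zeta_{i+1}'),
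$$

where $\mathbf k=(\mathbf k^A,\mathbf k^B)$ is given by

$$
\mathbf k^A=(G_{t_i-s}(y_k-y))_k,\qquad\mathbf k^B=\big(e^{-\lambda_l(t_i+\Delta-s)}e_l(y)\big)_l .
$$

The covariance matrix of $\zeta'_{i+1}$ is $C=\operatorname{diag}\big(\int_0^\Delta e^{-2\lambda_lr}dr\big)_l$.

For $\ell\ge0$ put $s_\ell:=t_i-2^{-\ell}\Delta$ and $\beta_\ell(s,y):=\beta(X_{s\wedge s_\ell}(y))$. Set also $s_{-1}:=s_0$ and $\beta_{-1}:=1$. Let $Z^\ell$ be defined like $Z_i$ with the integrand $\beta_\ell$, and let $\mu_\ell$ be its conditional law given $\mathcal G_{s_0}$.

Then $\mu_{-1}=\mathbb Q$ and $Z^\ell\to Z_i$ in $L^2$. Along a subsequence, $\mu_\ell\to\mu$ weakly almost surely. Weak lower semicontinuity of $d_H$ and Minkowski's inequality give

$$
\|d_H(\mu,\mathbb Q)\|_2\le\sum_{\ell\ge0}\|d_H(\mu_{\ell-1},\mu_\ell)\|_2 .\tag{5.9}
$$

Fix $\ell\ge0$. Given $\mathcal G_{s_\ell}$, both $Z^{\ell-1}$ and $Z^\ell$ are Gaussian. As $1\le\beta\le2$, their covariance matrices $\Sigma_1,\Sigma_2$ lie between $\Sigma$ and $4\Sigma$, where

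$$
\Sigma:=\int_{s_\ell}^{t_i}\!\int_{\mathbb T}\mathbf k\mathbf k^\top+\operatorname{diag}(0,C).
$$

This deterministic matrix is invertible by Step 3. Put $\tilde{\mathbf k}:=\Sigma^{-1/2}\mathbf k$. After multiplication by $\Sigma^{-1/2}$, the conditional means differ by

$$
\int_{s_{\ell-1}}^{s_\ell}\!\int_{\mathbb T}\tilde{\mathbf k}\,(\beta_\ell-\beta_{\ell-1})\,dW''.
$$

For the covariances, write $d:=\beta_\ell^2-\beta_{\ell-1}^2$ and let $u,u'$ range over $[s_\ell,t_i]\times\mathbb T$. We use $2d(u)d(u')\le d(u)^2+d(u')^2$ and $\int\tilde{\mathbf k}(u')\tilde{\mathbf k}(u')^\top du'\le I$ to get

$$
\|\Sigma^{-1/2}(\Sigma_2-\Sigma_1)\Sigma^{-1/2}\|_{\mathrm{HS}}^2=\iint d(u)d(u')\langle\tilde{\mathbf k}(u),\tilde{\mathbf k}(u')\rangle^2\,du\,du'\le\int d(u)^2|\tilde{\mathbf k}(u)|^2du .
$$

Joint convexity of $d_H^2$, Lemma 5.2 and Itô's isometry now yield

$$
\mathbf E\,d_H^2(\mu_{\ell-1},\mu_\ell)\lesssim\sup_{s,y}\mathbf E\big[(\beta_\ell-\beta_{\ell-1})(s,y)^2\big]\int_{s_{\ell-1}}^{t_i}\!\int_{\mathbb T}|\tilde{\mathbf k}|^2 .\tag{5.10}
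$$

*Step 3: the integral in (5.10) is $O(M)$.* Let $A_\ell:=\int_{s_\ell}^{t_i}\int_{\mathbb T}\mathbf k^A(\mathbf k^A)^\top$. With $\mathbf e_l=(e_l(y_k))_k$,

$$
A_\ell=\int_0^{t_i-s_\ell}\sum_{l\in\mathbb Z}e^{-2\lambda_lr}\,\mathbf e_l\mathbf e_l^\top\,dr .
$$

This matrix is positive definite. The integrand decreases in $r$, so $A_{\ell-1}\le2A_\ell$. Furthermore,

$$
\int_{t_{i-1}}^{t_i}\!\int_{\mathbb T}\mathbf k^B(\mathbf k^B)^\top=\operatorname{diag}(e^{-2\lambda_l\Delta})\,C\le C .
$$

Let $v=(v_A,v_B)$, and let $\|\cdot\|$ be the norm of $L^2([s_\ell,t_i]\times\mathbb T)$. Then

$$
v_A^\top A_\ell v_A\le2\|v^\top\mathbf k\|^2+2\|v_B^\top\mathbf k^B\|^2\le2v^\top\Sigma v,\qquad v_B^\top Cv_B\le v^\top\Sigma v .
$$

Hence $\Sigma\ge\frac13\operatorname{diag}(A_\ell,C)$. By (D),

$$
\int_{s_{\ell-1}}^{t_i}\!\int_{\mathbb T}|\tilde{\mathbf k}|^2\le3\operatorname{tr}(A_\ell^{-1}A_{\ell-1})+3\sum_{l\in\mathbb Z}e^{-2\lambda_l\Delta}\lesssim M+\Delta^{-1/2}\lesssim M .
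$$

*Step 4: the supremum in (5.10).* The function $\beta-1$ is bounded by $\eta$ and supported in $[v_0-h,v_0+h]$. By Lemma 2.1, the supremum is $\lesssim\eta^2\pi_i$ for every $\ell\ge0$.

For $\ell\ge1$, the difference $\beta_\ell-\beta_{\ell-1}$ compares values of $X$ at times at most $2^{-\ell}\Delta$ apart. It vanishes unless one of them lies in $[v_0-h,v_0+h]$, and $\operatorname{Lip}(\beta)\lesssim\eta/h$. Hölder's inequality with exponent $1/\kappa$ and (2.2) give the further bound $\eta^2h^{-2}(2^{-\ell}\Delta)^{1/2}h^{-\kappa}\pi_i$. Thus, for $\ell\ge1$,

$$
\mathbf E\,d_H^2(\mu_{\ell-1},\mu_\ell)\lesssim M\eta^2\pi_i\min\Big(1,\Big(\frac{2^{-\ell}\Delta}{h^{4+2\kappa}}\Big)^{1/2}\Big).
$$

Summing the square roots in (5.9) proves (5.8). ∎

**Proof of Theorem 4.1.** Let $h:=\bar r_n^{1/\alpha}$ and $\eta:=c\,h^\alpha$. For small $c$, the function $a_1$ satisfies (A). In both cases $Nh\ge1$, so that $M\le nh$. In the first case $\Delta\le h^{4+2\kappa}$ for small $\kappa$. In the second case the logarithm in Proposition 4.2 is $O(\log n)$. Either way, $\|P_1^n-P_0^n\|_{\mathrm{TV}}\lesssim c$.

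Under $a_0$ the field is Gaussian, and $\mathbf EL$ is the space-time integral of the densities of $X_t(x)$ at $v_0$. So $\mathbf EL>0$, and we can fix $\nu$ with $p_0:=\mathbf P_{a_0,0}(L>3\nu)>0$.

Since $N$ is at least a positive power of $n$, admissible bandwidths exist for small $\kappa$. Let $\hat L$ be the upper left entry of $\hat\Gamma$ for one of them. The event $E:=\{\hat L\ge2\nu\}$ depends only on the data. By Lemma 3.2,

$$
P_0^n(E)\ge p_0-o(1),\qquad\mathbf P_{a_j,0}(E,\ L<\nu)=o(1),\quad j=0,1 .
$$

As $a_1(v_0)-a_0(v_0)\ge2\eta$, any estimator is at distance at least $\eta$ from one of these two values. Therefore

$$
\sum_{j=0}^1\mathbf P_{a_j,0}\big(|\hat a-a_j(v_0)|\ge\eta,\ L\ge\nu\big)\ge p_0-\|P_1^n-P_0^n\|_{\mathrm{TV}}-o(1).
$$

It remains to choose $c$ small. ∎

### 5.4 Auxiliary results

Both lemmas are standard. The second is a quantitative form of the Hellinger process criteria in [15].

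**Lemma 5.2.** *If $0<\Sigma\le\Sigma_1,\Sigma_2\le4\Sigma$, then, with a constant independent of the dimension,*

$$
d_H^2\big(\mathcal N(m_1,\Sigma_1),\mathcal N(m_2,\Sigma_2)\big)\lesssim|\Sigma^{-1/2}(m_1-m_2)|^2+\|\Sigma^{-1/2}(\Sigma_1-\Sigma_2)\Sigma^{-1/2}\|_{\mathrm{HS}}^2 .
$$

**Proof.** The left-hand side is at most the Kullback-Leibler divergence

$$
\tfrac12|\Sigma_2^{-1/2}(m_1-m_2)|^2+\tfrac12\sum_j(x_j-1-\log x_j),
$$

where $x_j\in[\frac14,4]$ are the eigenvalues of $\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}$. Use $x-1-\log x\lesssim(x-1)^2$ on this interval and $\Sigma_2\ge\Sigma$. ∎

**Lemma 5.3.** *Let $(Z_0,\dots,Z_N)$ have law $P$ on a product of Polish spaces, and let $P_i$ be the conditional law of $Z_i$ given its predecessors. With $S:=\sum_{i=1}^N\mathbf E\,d_H^2(P_i,\mathbb Q)$,*

$$
\|P-\mathcal L(Z_0)\otimes\mathbb Q^{\otimes N}\|_{\mathrm{TV}}\le7\sqrt S .
$$

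**Proof.** Let $(1+u_i)^2$, with $u_i\ge-1$, be the density of the absolutely continuous part of $\mathbb Q$ with respect to $P_i$, evaluated at $Z_i$. Given the predecessors, $u_i$ has mean $-\frac12d_H^2(P_i,\mathbb Q)$ and second moment at most $d_H^2(P_i,\mathbb Q)$. Hence $\mathbf E\sum u_i^2\le S$ and $\mathbf E|\sum u_i|\le\sqrt S+S/2$.

The total variation distance equals $\mathbf E\big(1-\prod(1+u_i)^2\big)_+$. If $\sum u_i^2\le\frac14$, then $\log(1+u_i)\ge u_i-u_i^2$ bounds the integrand by $2|\sum u_i|+2\sum u_i^2$. Otherwise the integrand is at most $1\le4\sum u_i^2$. The distance is thus at most $\min(1,2\sqrt S+5S)\le7\sqrt S$. ∎
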